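\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\setlist{itemsep=2pt,topsep=4pt}
\setlist[itemize]{label=$\triangleright$}

\newcommand{\mso}{\textsf{MSO}}
\newcommand{\cmso}{\textsf{CMSO}}
\newcommand{\hr}{\textsf{HR}}
\newcommand{\nest}{\mathcal{N}}
\newcommand{\mins}{\mathcal{K}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\alg}{\mathbf{G}}
\newcommand{\sig}{\mathcal{F}}
\newcommand{\gen}[1]{\mathcal{G}^{#1}_{\mathsf{gen}}}
\newcommand{\str}[1]{\lVert #1\rVert}
\newcommand{\down}[1]{{\downarrow}#1}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\nd}{\operatorname{node}}
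\newcommand{\restrict}{\mathsf{restrict}}
\newcommand{\rename}{\mathsf{rename}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\dec}{\mathsf{dec}}

\title{A Short Proof of the Characterizations of\\
Monadic Second Order Definable Context-Free Sets of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iosif and Zuleger showed that the sets of graphs that are both definable in
Counting Monadic Second Order Logic and generated by a Hyperedge-Replacement
grammar are exactly: (a) the recognizable sets of bounded tree-width, (b) the
parsable sets, and (c) the sets that can be encoded into trees, and decoded
again, by definable transductions. Their proof rests on two theorems of
Boja\'nczyk and Pilipczuk about definable tree decompositions and on a theorem
of Courcelle and Engelfriet. We give a short proof that invokes none of the
three and includes the version in which the set of source labels is prescribed.
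Its main step defines a chordal completion of optimal clique number directly, by
induction on the size of separators. The theorems of Menger and Dilworth and a
depth-first search tree take the place of factorization forests, guidance
systems and the Dealternation Lemma.
\end{abstract}

\section{Introduction}

An infinite set of graphs can be specified by a \emph{grammar}, which says how
its members are assembled, or by a \emph{formula}, which says what properties
they have. The usual choices are Hyperedge-Replacement (\hr) grammars and
Counting Monadic Second Order Logic (\cmso)~\cite{CE12}. Neither formalism
subsumes the other. The sets that have specifications of both kinds are useful
in verification, because inclusion between them is decidable.

These sets are hard to understand because a grammar works with parse trees,
whereas a formula sees only the finished graph. Courcelle proposed to let
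formulas reconstruct a parse tree. Calling a set \emph{parsable} when this is
possible, we can state his conjectures as follows.

\begin{conj}[{\cite[Conjectures 2 and 3]{Cou91}}]\label{conj}
For every $k$, the graphs of tree-width at most $k$ form a parsable set. Every
set of graphs that is definable and context-free is parsable.
\end{conj}

Both statements are now theorems. Iosif and Zuleger~\cite{IZ26} prove them as
part of two characterizations of the definable context-free sets. The
fine-grained one fixes the set of source labels available to the grammar and to
the parse trees. The coarse-grained one leaves this set free, and adds a
condition phrased in terms of transductions alone.

Most of the difficulty lies in two results that \cite{IZ26} imports from
Boja\'nczyk and Pilipczuk. The first~\cite{BP16} defines a tree decomposition of
\emph{some} bounded width. It handles bounded path-width by Simon's
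factorization forests, and reduces the general case to this one by routing
systems of paths with bounded congestion. The second~\cite{BP22} improves the
width to the optimum, by means of the Dealternation Lemma. The fine-grained
characterization needs both, because it allows no spare source label.

\paragraph{Our Contributions}
We prove both characterizations (Theorems~\ref{thm:fine} and~\ref{thm:coarse})
without invoking these results. They are replaced by the single argument of
Section~\ref{sec:completion}, which shows that one formula with parameters
defines, in every graph of tree-width at most $k$, a chordal supergraph whose
cliques have at most $k+1$ vertices. The argument works at width $k$ from start
to finish, and has no separate case for path-width.

The supergraph is built in rounds $m=0,\dots,k$. At the start of round $m$, the
graph has been cut into pieces in which no separator of size less than $m$ can
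be made a clique without pushing the tree-width above $k$. We want to cut each
piece along a largest possible nested family of separators of size $m$. A
formula cannot guess such a family. It can, however, guess for each edge which
end lies deeper in the family. The sets that respect this orientation and have
$m$ neighbours are closed under union and intersection whenever they meet, and
by Menger's theorem \emph{any} nested family of them preserves the bound on the
tree-width. So we need not recover the family we started from. It is enough to
define another one with as many members.

Section~\ref{sec:parsable} derives the two characterizations. It also replaces
the appeal to the theorem of Courcelle and Engelfriet~\cite{CE95} by a short
proof of the one consequence that is needed. All the results we quote are
textbook material. Apart from the theorems of Menger and Dilworth, they are
listed in Section~\ref{sec:prelim}.

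\paragraph{Related Work}
The two characterizations are due to Iosif and Zuleger~\cite{IZ26}, and the
definability of decompositions of optimal width is due to Boja\'nczyk and
Pilipczuk~\cite{BP16,BP22}. Our contribution is the proof. Most of the
coarse-grained characterization was also obtained by Boja\'nczyk~\cite{Boj23},
and the equivalence of the two recognizability conditions in
Theorem~\ref{thm:fine} goes back to Courcelle and Lagergren~\cite{CL96}. Among
the special cases settled earlier is that of $k$-connected graphs of tree-width
$k$~\cite{Kal00}.

The argument of \cite{BP16} is reworked in \cite[Section 6.3]{Boj20}, again
without optimal width. Bourneuf et al.~\cite{BJMMP26} give a simple proof of a
strengthening of its path-width case, still using factorization forests.
Siebertz~\cite{Sie26} obtains definable decompositions for bounded
clique-width. Like us, he proceeds by induction on the order of cuts and treats
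all pieces in parallel, but he uses \cite{BP16} as an ingredient. We know of no
earlier complete proof of the characterizations that avoids \cite{BP16}.

Several of our tools are borrowed. Lemma~\ref{lem:linkage} combines the
clique-minor criterion for safe separators~\cite{BK06} with the use of disjoint
paths familiar from lean tree decompositions~\cite{Tho90}. The lattice structure
of minimum cuts is classical~\cite{PQ80}, and comparing the sizes of nested
families of tight sets is a standard use of uncrossing~\cite{Jai01}. Courcelle
used depth-first search trees~\cite{Cou95} and partitions into
chains~\cite{Cou96} to define orientations and orders in monadic logic. The step
that we believe to be new is Proposition~\ref{prop:nest}, which defines a
largest nested family from a guessed orientation.

\section{Preliminaries}\label{sec:prelim}

This section recalls the logic (Section~\ref{sec:logic}), the algebra of graphs
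(Section~\ref{sec:hr}), parse trees (Section~\ref{sec:parse}) and tree-width
(Section~\ref{sec:tw}). The definitions are those of \cite{IZ26}.

\subsection{Logic and Definable Transductions}\label{sec:logic}

All structures are finite. \cmso\ extends Monadic Second Order Logic (\mso) with
tests of the cardinality of a set modulo a constant. \emph{Definable} means
definable in \cmso. A \emph{definable transduction} is given by finitely many
formulas that share some free set variables, the \emph{parameters}. One formula
says which values of the parameters are accepted. For each accepted value, the
others select an output universe inside a fixed number of copies of the input
universe, and define the output relations on it. We say that the transduction
\emph{guesses} the parameters. We use two standard facts \cite{Cou90,CE12,Mak04}.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L:back} Definable transductions are closed under composition. The
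inputs that have some output in a given definable set form a definable set. In
particular, the domain of a definable transduction is definable, and restricting
its inputs or outputs to a definable set yields a definable transduction.
\item\label{L:types} The \emph{$q$-type} of a structure, possibly with
distinguished elements and sets, records which formulas with quantifier depth
and moduli at most $q$ it satisfies. There are finitely many $q$-types for each
finite signature. If a structure is the union of two substructures with exactly
one common element $u$, then its $q$-type is determined by theirs, with $u$
distinguished in both.
\end{enumerate}

\subsection{Graphs and Hyperedge Replacement}\label{sec:hr}

Fix a finite alphabet of edge labels, each with a positive arity, and a
countably infinite set of \emph{source labels}. A \emph{sort} is a finite set of
source labels. A \emph{graph} of sort $\sigma$ has finitely many vertices and
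edges. Each edge has a label and is attached to a sequence of vertices, whose
length is the arity of the label. Each $s\in\sigma$ names a vertex, the
\emph{$s$-source}, and different labels name different vertices. The remaining
vertices are \emph{internal}. Isomorphic graphs are identified.

The \hr\ algebra $\alg$ has all graphs as elements, and the following operations:
\begin{itemize}
\item the constant $\mathbf 0_\sigma$, which consists of sources named by
$\sigma$, and the constant $\mathbf a_{(s_1,\dots,s_n)}$, which consists of one
$a$-labelled edge attached to the sources $s_1,\dots,s_n$;
\item $\restrict_\sigma$, which forgets the source names outside $\sigma$, and
$\rename_\alpha$, which changes the names according to a finite permutation
$\alpha$;
\item the composition $G_1\parallel G_2$, which is the disjoint union with
equally named sources fused.
\end{itemize}
For a sort $\tau$, let $\sig^\tau$ be the finite set of operations that involve
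only labels from $\tau$. The algebra $\alg^\tau$ consists of the graphs whose
sort is contained in $\tau$, with the operations $\sig^\tau$. The set of values
of ground $\sig^\tau$-terms is denoted by $\gen{\tau}$.

A set is \emph{recognizable} in one of these algebras if it is a union of
classes of a congruence that relates only graphs of equal sort and has finitely
many classes of each sort. In $\alg^\tau$, such a congruence is finite. A
\emph{grammar} is a finite set of rules $U\to t$, where $U$ is a nonterminal and
$t$ is a term over the operations and the nonterminals. A set is
\emph{context-free} if it is a component of the least solution of a grammar.

A graph $G$ of $\alg^\tau$ is encoded by the structure $\str G$ whose elements
are its vertices and edges. For each edge label $a$, a relation lists the tuples
$(e,v_1,\dots,v_n)$ such that $e$ is an $a$-labelled edge attached to
$v_1,\dots,v_n$. For each $s\in\tau$, a unary relation marks the $s$-source, if
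there is one. Being such an encoding is a first-order property. A set of graphs
is \emph{definable} if its set of encodings is. We recall
\cite[Theorem 4.4]{Cou90}:
\begin{enumerate}[label=(L\arabic*),start=3]
\item\label{L:rec} Every definable set of graphs is recognizable in $\alg$.
\end{enumerate}

\subsection{Parse Trees}\label{sec:parse}

A \emph{tree} is a graph, over its own finite alphabet of unary and binary edge
labels, whose binary edges form a rooted tree directed away from the root. The
root is the only source, and each leaf carries a unary edge. Children are
unordered, and there is no bound on their number.

In a \emph{parse tree over $\tau$}, the unary labels are the constants of
$\sig^\tau$ and the binary labels are its unary operations. The \emph{value} of
a node is the composition of the constants on its unary edges and of the graphs
$f(G')$, one for each $f$-labelled edge to a child of value $G'$. The value of
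the tree is that of its root, and it belongs to $\gen\tau$.

\begin{defi}
A set $\lang$ of graphs is \emph{$\tau$-parsable} if some definable transduction
has domain $\str\lang$ and produces from $\str G$ only encodings of parse trees
over $\tau$ with value $G$. It is \emph{parsable} if it is $\tau$-parsable for
some $\tau$.
\end{defi}

A transduction cannot create elements from the empty structure, so the empty
graph needs a convention. We let the empty structure also encode the one-node
parse tree labelled $\mathbf 0_\emptyset$. The empty graph and the case
$\tau=\emptyset$ are then trivial, and we disregard them below.

\subsection{Tree-Width}\label{sec:tw}

A \emph{simple graph} is an undirected graph in the usual sense, encoded by its
vertex set and adjacency relation. A \emph{$k$-completion} of a simple graph is
a chordal supergraph on the same vertices that has no clique of size $k+2$. To
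\emph{glue} two simple graphs is to take their union, provided that their common
vertices form a clique in both. The following facts are standard
\cite{Die17,Gol80}.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T:minor} Taking minors does not increase tree-width.
\item\label{T:glue} Gluing preserves tree-width at most $k$. It also preserves
being chordal with no clique of size $k+2$.
\item\label{T:order} A simple graph has tree-width at most $k$ iff it has a
$k$-completion. A simple graph is chordal iff its vertices can be ordered so
that the earlier neighbours of each vertex form a clique. The order can be
chosen to begin with any given clique.
\item\label{T:extend} Let $K$ be a clique of size at most $k$ in a simple graph
of tree-width at most $k$, and suppose that $K$ is not the whole vertex set.
Then some vertex $v\notin K$ can be joined to all of $K$ while keeping the
tree-width at most $k$.
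\end{enumerate}
For \ref{T:extend}, order a $k$-completion as in \ref{T:order}, beginning with
$K$, and let $v$ be the next vertex.

For a graph $G$ with sources, let $\widehat G$ be the simple graph in which two
distinct vertices are adjacent if they are attached to a common edge or are both
sources. The \emph{tree-width} of $G$ is that of $\widehat G$. By
\cite[Theorem 2.83]{CE12}:
\begin{enumerate}[label=(T\arabic*),start=5]
\item\label{T:terms} Every graph in $\gen\tau$ has tree-width at most $|\tau|-1$.
\end{enumerate}

The next lemma lets us guess orientations and spanning trees. It is a simple
case of Courcelle's Sparseness Theorem \cite[Theorem 1.44]{CE12}.

\begin{lem}\label{lem:sparse}
For each $k$ there is an \mso\ formula that, in any simple graph of tree-width
at most $k$, defines any given set $R$ of ordered pairs of adjacent vertices,
for suitable values of its parameters.
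\end{lem}
\begin{proof}
Order a $k$-completion as in \ref{T:order}. Colour the completion greedily with
$k^2+k+1$ colours, so that each vertex differs from its earlier neighbours and
from their earlier neighbours. If $u$ is an earlier neighbour of $v$, then no
other neighbour of $v$ has the colour of $u$. So it suffices to record at each
$v$ its own colour, the colours of the earlier $u$ with $(u,v)\in R$, and the
colours of the earlier $u$ with $(v,u)\in R$.
\end{proof}

\section{Definable Chordal Completions}\label{sec:completion}

This section shows that a $k$-completion can be defined in \mso\
(Theorem~\ref{thm:completion}). We introduce the pieces on which the induction
runs (Section~\ref{sec:pieces}), define a largest nested family of separators in
a piece (Section~\ref{sec:nests}), and check that cutting along this family
makes progress (Section~\ref{sec:induction}). Throughout, $k$ is fixed and all
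graphs are simple.

For a set $X$ of vertices of a graph $H$, let $N(X)$ be the set of vertices
outside $X$ that have a neighbour in $X$. The function $|X\cup N(X)|$ is
submodular and $|X|$ is modular, so
\begin{equation}\label{eq:submod}
|N(X\cap Y)|+|N(X\cup Y)|\le |N(X)|+|N(Y)|.
\end{equation}
Two sets \emph{touch} if they intersect or are joined by an edge. A family
$\nest$ of vertex sets is \emph{nested} if any two members that touch are
comparable under inclusion. We write $H+\nest$ for the graph obtained by making
$N(X)$ a clique for every $X\in\nest$. The family is \emph{safe} if $H+\nest$
has tree-width at most $k$. We write $H+X$ for $H+\{X\}$, and call $X$ safe if
$\{X\}$ is. Subfamilies of safe families are safe.

If $X$ and $Y$ belong to a nested family, then
\begin{equation}\label{eq:nested}
N(X)\subseteq Y\cup N(Y)\ \text{ when } X\subseteq Y,
\qquad\text{and}\qquad N(X)\cap Y=\emptyset\ \text{ otherwise.}
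\end{equation}
In both cases, making $N(X)$ a clique does not change $N(Y)$.

\subsection{Safe Sets and Pieces}\label{sec:pieces}

Our only tool for proving that a set is safe is the following lemma. Disjoint
paths are vertex-disjoint, and a path may consist of a single vertex.

\begin{lem}\label{lem:linkage}
Let $S$ and $K$ be cliques in a graph $H$ of tree-width at most $k$. Let $Y$ be
a set with $Y\cap S=\emptyset$ and $K\subseteq Y\cup N(Y)$. If there are
$|N(Y)|$ disjoint paths from $S$ to $K$, then $Y$ is safe.
\end{lem}
\begin{proof}
Every path from $S$ to $K$ meets $N(Y)$. Hence each of the given paths contains
exactly one vertex of $N(Y)$, and together they cover $N(Y)$. Before that vertex
a path avoids $Y$, and after it the path stays in $Y$. Since $S$ is a clique,
contracting the initial parts shows that $(H+Y)[Y\cup N(Y)]$ is a minor of $H$.
Since $K$ is a clique, contracting the final parts shows the same for $(H+Y)-Y$.
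Gluing these two graphs gives $H+Y$, so \ref{T:minor} and \ref{T:glue} apply.
\end{proof}

\begin{defi}\label{def:piece}
An \emph{$m$-piece} is a pair $(H,S)$, where $H$ has tree-width at most $k$ and
$S$ is a clique of size $m$, such that:
\begin{enumerate}
\item the \emph{interior} $M=V(H)\setminus S$ is nonempty and connected, and
\item every nonempty safe set $X\subseteq M$ satisfies $|N(X)|\ge m$.
\end{enumerate}
In formulas about a piece, $S$ is available as a unary relation.
\end{defi}

The interior is safe, since $N(M)\subseteq S$. Hence $N(M)=S$, and contracting
$M$ produces a clique of size $m+1$. In particular, there are no $(k+1)$-pieces.

\begin{lem}\label{lem:menger}
Let $(H,S)$ be an $m$-piece and let $X\subseteq M$ be nonempty and safe. Then
there are $m$ disjoint paths from $S$ to $N(X)$. Consequently, $|N(Y)|\ge m$
whenever $X\subseteq Y\subseteq M$.
\end{lem}
\begin{proof}
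By Menger's theorem in $H-X$, there are a set $Z$, disjoint from $X$, that
separates $S$ from $N(X)$ in $H-X$, and $|Z|$ disjoint paths from $S$ to $N(X)$.
Let $W$ be the set of vertices reachable from $X$ in $H-Z$. Then
$X\subseteq W\subseteq M$ and $N(W)\subseteq Z$. Lemma~\ref{lem:linkage}, applied
in $H+X$ with $K=N(X)$, shows that $W$ is safe. Thus $|Z|\ge|N(W)|\ge m$. For
the last claim, note that each of the paths meets $N(Y)$.
\end{proof}

\subsection{Defining an Optimal Nest}\label{sec:nests}

A \emph{nest} of an $m$-piece is a nested family that contains $M$ and consists
of nonempty connected sets $X\subseteq M$ with $|N(X)|=m$. A nest is
\emph{optimal} if it is safe and has the largest number of members among the
safe nests. Optimal nests exist, because $\{M\}$ is a safe nest.

The \emph{children} of a member $X$ are the maximal members properly contained
in $X$. The \emph{margin} $\mu(X)$ is $X$ minus its children. So $v\in\mu(X)$
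iff $X$ is the smallest member containing $v$, and the margins partition $M$.
They are nonempty, because $X$ is connected and no two of its children touch.

\begin{prop}\label{prop:nest}
For each $m\le k$ there is an \mso\ formula $\nu(x,y)$ with parameters such
that, in every $m$-piece and for some values of the parameters contained in $M$,
the sets $\{x\mid\nu(x,y)\}$, for $y\in M$, form an optimal nest.
\end{prop}
\begin{proof}
Fix an optimal nest $\nest_0$, and let $\mins$ be the family of its minimal
members. For adjacent $u,v\in M$, write $u\to v$ if every member of $\nest_0$
that contains $u$ also contains $v$. Since $\nest_0$ is nested, every edge of
$H[M]$ carries at least one arrow.

Call $Y\subseteq M$ \emph{closed} if $u\in Y$ and $u\to v$ imply $v\in Y$. Closed
sets that touch must intersect. Call $Y$ \emph{tight} if it is nonempty and
closed and $|N(Y)|=m$. The members of $\nest_0$ are tight.

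\begin{fact}\label{fact:closed}
A nonempty closed set $Y$ contains some member of $\mins$, and it contains every
member of $\mins$ that it meets.
\end{fact}
\noindent\emph{Proof.}
Let $X$ be any member of $\nest_0$ that is minimal among those meeting $Y$. If
$u\in X\cap Y$, then $u\in\mu(X)$, so $u\to v$ for every neighbour $v\in X$ of
$u$. As $X$ is connected, $X\subseteq Y$. Both claims follow.
\hfill$\lrcorner$

\begin{fact}\label{fact:tight}
The union and the intersection of two intersecting tight sets are tight, and so
are the components of a tight set. Every nested family of tight sets is safe.
\end{fact}
\noindent\emph{Proof.}
By Fact~\ref{fact:closed} and Lemma~\ref{lem:menger}, every nonempty closed set
has at least $m$ neighbours. Unions and intersections of closed sets are closed,
so \eqref{eq:submod} gives the first claim. A component of a tight set $Y$ is
closed and has all its neighbours in $N(Y)$, so it is tight.

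Now let $\nest$ be a nested family of tight sets. By Fact~\ref{fact:closed}, the
family $\mins\cup\nest$ is nested too. Start from $H+\mins$, which has
tree-width at most $k$, and make the sets $N(Y)$, for $Y\in\nest$, into cliques
one at a time. By \eqref{eq:nested}, this changes none of these neighbourhoods.
Each $Y$ contains some $X\in\mins$, and Lemma~\ref{lem:menger} gives $m=|N(Y)|$
disjoint paths from $S$ to the clique $N(X)$. By Lemma~\ref{lem:linkage}, each
step keeps the tree-width at most $k$.
\hfill$\lrcorner$

\medskip
For $v\in M$, let $\down v$ be the intersection of all tight sets containing
$v$. By Fact~\ref{fact:tight}, it is tight and connected. Write $u\le v$ if
$u\in\down v$, or equivalently if $\down u\subseteq\down v$. This is a preorder
on $M$.

\begin{fact}\label{fact:width}
If $p\ge2$ pairwise incomparable vertices $v_1,\dots,v_p$ have a common lower
bound, then $p\le m$.
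\end{fact}
\noindent\emph{Proof.}
The set $Y=\bigcup_{i\ne j}(\down v_i\cap\down v_j)$ is tight, since all its
terms contain the lower bound. The connected set $\down v_i$ meets $Y$, and
$v_i\notin Y$. Hence $\down v_i\setminus Y$ contains a vertex of $N(Y)$. The sets
$\down v_i\setminus Y$ are pairwise disjoint, so $p\le|N(Y)|=m$.
\hfill$\lrcorner$

\medskip
We next extend $\le$ to a preorder that is shaped like a forest. Take a
depth-first search tree $T$ of $H[M]$, and count each vertex among its own
ancestors. Adjacent vertices are comparable in $T$, so each nonempty connected
set has a member that is an ancestor of all its members. Let $\tp(v)$ be this
member of $\down v$. If $u\le v$, then $\tp(v)$ is an ancestor of $\tp(u)$.

The set $F_t=\{v\in M\mid\tp(v)=t\}$ has $t$ as a lower bound. By
Fact~\ref{fact:width} and Dilworth's theorem, there is a partition
$C_0,\dots,C_m$ of $M$, with empty parts allowed, such that every set
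$F_t\cap C_i$ is a chain for $\le$. The \emph{profile} of $v\in F_t$ is the tuple
\[
(\down v\cap F_t\cap C_0,\ \dots,\ \down v\cap F_t\cap C_m).
\]
For fixed $t$, the $i$-th entries are initial segments of one chain, so they are
linearly ordered by inclusion. We can therefore compare the profiles of vertices
of $F_t$ lexicographically. Write $u\sqsubseteq v$ if either
\begin{itemize}
\item $\tp(v)$ is a proper ancestor of $\tp(u)$, or
\item $\tp(u)=\tp(v)$ and the profile of $u$ is at most that of $v$.
\end{itemize}
This is a preorder with the following properties:
\begin{enumerate}[label=(\roman*)]
\item\label{i:ext} $u\le v$ implies $u\sqsubseteq v$.
\item\label{i:tie} $u\sqsubseteq v\sqsubseteq u$ implies $\down u=\down v$.
Indeed, $u$ and $v$ then lie in the same $F_t$, and
$\down u\cap F_t=\down v\cap F_t$ contains both of them.
\item\label{i:forest} Two vertices $v,w$ with a common $\sqsubseteq$-lower bound
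are $\sqsubseteq$-comparable. Indeed, $\tp(v)$ and $\tp(w)$ are ancestors of a
common vertex of $T$.
\end{enumerate}
For $w\in M$, let $X_w$ be the component containing $w$ in the subgraph induced
by $\{v\mid v\sqsubseteq w\}$. We claim that $\nest=\{X_w\mid w\in M\}$ is an
optimal nest.

\emph{Each $X_w$ is tight.} If $v\in X_w$, then $\down v\subseteq X_w$, by
\ref{i:ext} and because $\down v$ is connected. So $X_w$ is the union of the sets
$\down v$ with $v\in X_w$. For adjacent vertices these sets touch, and hence
intersect. As $X_w$ is connected, we can list them so that each one after the
first meets an earlier one. Fact~\ref{fact:tight} shows that their union is tight.

\emph{The family $\nest$ is a safe nest.} If $X_v$ and $X_w$ touch, then they
intersect. By \ref{i:forest} we may assume that $v\sqsubseteq w$, and then
$X_v\subseteq X_w$. So $\nest$ is nested, and it is safe by
Fact~\ref{fact:tight}. Its maximal members cover the connected set $M$ and no
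two of them touch, so $M\in\nest$.

\emph{It is at least as large as $\nest_0$.} Choose a vertex from the margin of
each member of $\nest_0$. Let $w$ and $w'$ be the vertices chosen for $Y$ and
$Y'$, and suppose that $X_w=X_{w'}$. By \ref{i:tie}, we have $\down w=\down w'$.
As $Y$ is tight, $w'\in\down w\subseteq Y$, and therefore $Y'\subseteq Y$. By
symmetry, $Y=Y'$. Hence $|\nest|\ge|\nest_0|$.

Finally, the sets $X_w$ depend only on the relation $\to$, the parent relation
of $T$, and the sets $C_0,\dots,C_m$. By Lemma~\ref{lem:sparse}, applied to
$H[M]$, all of these can be described by a bounded number of subsets of $M$.
Given them, the definitions of tightness, $\down v$, $\tp(v)$, $\sqsubseteq$ and
$X_w$ are \mso\ formulas as they stand.
\end{proof}

\subsection{Induction on the Size of Separators}\label{sec:induction}

Let $\nest$ be a nest of $(H,S)$. The \emph{torso} of $X\in\nest$ is the subgraph
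$H_X$ of $H+\nest$ induced by $\mu(X)\cup N(X)$. If $X'$ is a child of $X$, then
$N(X')\subseteq\mu(X)\cup N(X)$. By \eqref{eq:nested}, the torso is obtained from
$H[\mu(X)\cup N(X)]$ by making cliques of $N(X)$ and of the sets $N(X')$, for the
children $X'$ of $X$. The graph $H+\nest$ is obtained by gluing the torsos, each
child $X'$ being attached to its parent along $N(X')$.

\begin{lem}\label{lem:progress}
Let $\nest$ be an optimal nest of an $m$-piece, and let $X\in\nest$. If a
nonempty set $Y\subsetneq\mu(X)$ is safe in $H_X$, then it has at least $m+1$
neighbours in $H_X$.
\end{lem}
\begin{proof}
Passing to a component of $Y$, we may assume that $Y$ is connected in $H_X$. Let
$Y'$ be the union of $Y$ and the children $X'$ of $X$ for which $N(X')$ meets
$Y$. An edge of $H_X$ with an end in $Y$ is either an edge of $H$, or joins two
neighbours of such a child. Since the children are connected, $Y'$ is connected
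in $H$, and $N_H(Y')=N_{H_X}(Y)$.

We have $Y'\subsetneq X$, and every child of $X$ is contained in $Y'$ or does not
touch it. So $\nest\cup\{Y'\}$ is nested. Moreover $Y'\notin\nest$, because $Y'$
meets $\mu(X)$. The graph $H+(\nest\cup\{Y'\})$ is obtained by gluing the torsos
with $H_X+Y$ in place of $H_X$, so $\nest\cup\{Y'\}$ is safe by \ref{T:glue}.
Definition~\ref{def:piece} now gives $|N_H(Y')|\ge m$. Equality would yield a
safe nest larger than $\nest$.
\end{proof}

\begin{thm}\label{thm:completion}
For each $k$ there is an \mso\ formula $\varphi(x,y)$ that, in every simple graph
of tree-width at most $k$, defines the edges of a $k$-completion for suitable
values of its parameters.
\end{thm}
\begin{proof}
By downward induction on $m$, we construct a formula $\varphi_m$ that does this
in every $m$-piece, with parameter values contained in the interior. For $m=k+1$
there is nothing to prove.

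Let $m\le k$, let $(H,S)$ be an $m$-piece, and let $\nest$ be the optimal nest
given by Proposition~\ref{prop:nest}. For each $X\in\nest$, use \ref{T:extend} to
choose $v_X\in\mu(X)$ such that making $S_X=N(X)\cup\{v_X\}$ a clique turns $H_X$
into a graph $H'_X$ of tree-width at most $k$. For each component $D$ of
$H'_X-S_X$, let $H_D=H'_X[D\cup S_X]$.

We check that $(H_D,S_X)$ is an $(m+1)$-piece. Only the second condition of
Definition~\ref{def:piece} needs an argument. Let $Y\subseteq D$ be nonempty and
safe in $H_D$. It has the same neighbours in $H_D$, $H'_X$ and $H_X$. By
\ref{T:glue} it is safe in $H'_X$, and hence in $H_X$. As $v_X\notin Y$,
Lemma~\ref{lem:progress} shows that it has at least $m+1$ neighbours.

Thus $\varphi_{m+1}$ defines a $k$-completion of each $H_D$. Gluing these
completions to the clique $S_X$ gives a $k$-completion of $H_X$. Gluing the
completed torsos gives a $k$-completion of $H$.

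It remains to express this in one formula. One new parameter marks all the
vertices $v_X$. Then the sets $D$, together with $S_X$ and $H_D$, are definable
from $\nu$. The sets $D$, over all $X$, are pairwise disjoint. So each parameter
of $\varphi_{m+1}$ can be given the union of its values in the pieces $H_D$, and
the value for one piece is recovered by intersecting with $D$. The formula
$\varphi_m(x,y)$ says that $x$ and $y$ are distinct vertices of some $S_X$, or
that for some $D$ they satisfy $\varphi_{m+1}$ interpreted in $(H_D,S_X)$.

Finally, each component of a graph of tree-width at most $k$ is a $0$-piece,
with $S=\emptyset$. We obtain $\varphi$ by applying $\varphi_0$ in all
components, merging the parameters in the same way.
\end{proof}

\section{Parsable Sets of Graphs}\label{sec:parsable}

We now return to graphs with labelled edges and sources. We turn a completion
into a parse tree (Section~\ref{sec:parser}), prove two lemmas about what
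formulas can do on trees (Section~\ref{sec:trees}), and deduce the
characterizations (Section~\ref{sec:main}).

\subsection{Parsing with Chordal Completions}\label{sec:parser}

As in \cite{IZ26}, we use a colouring to assign source labels to vertices.

\begin{prop}\label{prop:parser}
For each sort $\tau$, the set $\gen\tau$ is $\tau$-parsable, and it consists of
the graphs of $\alg^\tau$ that have tree-width at most $|\tau|-1$. The parsing
transduction $\pi_\tau$ can be chosen so that some parameterless definable
transduction maps every output of $\pi_\tau$ on a graph without sources back to
that graph.
\end{prop}
\begin{proof}
Let $k=|\tau|-1$. The transduction $\pi_\tau$ checks that its input encodes a
graph $G$ of $\alg^\tau$. It guesses parameters for the formula of
Theorem~\ref{thm:completion} on $\widehat G$, and for the formula of
Lemma~\ref{lem:sparse} on the resulting graph. This yields a directed graph on
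the vertices of $G$. Let $H$ be its underlying undirected graph, and let $P(v)$
be the set of in-neighbours of $v$. The transduction also guesses a colouring
$c$ of the vertices by elements of $\tau$. It accepts the guess if the following
\mso\ conditions hold:
\begin{itemize}
\item the directed graph is acyclic, and $H$ contains $\widehat G$;
\item every $P(v)$ is a clique of $H$, and consists of sources if $v$ is a source;
\item $c$ is a proper colouring of $H$ in which each $s$-source has colour $s$.
\end{itemize}
If $G$ has tree-width at most $k$, then some guess is accepted. Indeed, order the
completion given by Theorem~\ref{thm:completion} as in \ref{T:order}, with the
sources first. Direct each edge towards its later end, and extend the colouring
of the sources greedily.

Consider any accepted guess. The nodes of the output are the internal vertices
of $G$ and a new root $r$. Their \emph{bags} are $\beta(v)=P(v)\cup\{v\}$ and
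$\beta(r)$, the set of sources. Bags are cliques of $H$, so $c$ is injective on
each of them. If a clique $K$ of $H$ contains an internal vertex, then its last
vertex in the orientation is internal, and we call it $\nd(K)$. Otherwise, let
$\nd(K)=r$. In both cases $K\subseteq\beta(\nd(K))$.

Let the parent of $v$ be $\nd(P(v))$. By acyclicity, this defines a tree. Since
$P(v)$ is contained in the bag of the parent of $v$, the nodes whose bags contain
a vertex $u$ form a subtree. Its top node is $u$ if $u$ is internal, and $r$
otherwise. We label the tree as follows:
\begin{itemize}
\item each node $n$ receives a unary edge labelled $\mathbf 0_{c(\beta(n))}$;
\item the edge from the parent of $v$ to $v$ is labelled $\restrict_{c(P(v))}$;
\item each $a$-labelled edge of $G$, attached to $v_1,\dots,v_\ell$, becomes a
unary edge labelled $\mathbf a_{(c(v_1),\dots,c(v_\ell))}$ at the node
$\nd(\{v_1,\dots,v_\ell\})$.
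\end{itemize}
This parse tree is \mso-definable in a fixed number of copies of $\str G$. The
root and its edge labelled $\mathbf 0_{c(\beta(r))}$ are copies of one guessed
vertex.

By induction, the value of a node $n$ consists of the vertices in the bags of
its subtree and the edges placed in its subtree, with sources $\beta(n)$ named by
$c$. Indeed, at a child $v$ of $n$, the restriction keeps the sources $P(v)$.
These are fused with the equally coloured vertices of $\beta(n)$, that is, with
themselves. The other vertices in the value of $v$ occur in no bag outside the
subtree of $v$. So the value of the root is $G$.

The domain of $\pi_\tau$ thus contains all graphs of $\alg^\tau$ of tree-width at
most $k$, and is contained in $\gen\tau$. By \ref{T:terms}, these three sets
coincide.

Suppose finally that $G$ has no sources. Its vertices are then the nodes other
than $r$, and its edges are the unary edges with labels
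$\mathbf a_{(s_1,\dots,s_\ell)}$. To find the $i$-th vertex of such an edge, start
at the node that carries it and walk towards the root. Stop at the first node
whose incoming label $\restrict_\sigma$ has $s_i\notin\sigma$. This description
of $G$ is expressible in \mso.
\end{proof}

\subsection{Formulas on Trees}\label{sec:trees}

The first lemma is Courcelle's argument for unordered trees~\cite{Cou90}. It is
the only place where our formulas need to count.

\begin{lem}\label{lem:filter}
If $\lang$ is recognizable in $\alg^\tau$, then the set of parse trees over
$\tau$ with value in $\lang$ is definable.
\end{lem}
\begin{proof}
Let $Q$ be the quotient of $\alg^\tau$ by a finite congruence that recognizes
$\lang$. It is a commutative semigroup under $\parallel$. Choose $\omega\ge1$
such that $q^\omega$ is idempotent for every $q\in Q$. The formula checks that
its input is a parse tree, guesses an element of $Q$ at each node, and requires
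the element at the root to be a class contained in $\lang$. It also checks that
the element at each node is the product of the contributions of the edges
leaving that node. A unary edge contributes the class of its label. An
$f$-labelled edge to a child carrying $q$ contributes $f(q)$.

To compute this product, it suffices to know the number of contributions equal
to each $q$: exactly if it is less than $\omega$, and modulo $\omega$ otherwise.
So the check is expressible in \cmso. By induction, it succeeds iff every node
carries the class of its value.
\end{proof}

The second lemma is the part of the theorem of Courcelle and
Engelfriet~\cite{CE95} that we need. The counting in its proof is in the style
of Gurski and Wanke~\cite{GW00}.

\begin{lem}\label{lem:image}
The graphs without sources whose encodings are produced from trees by a fixed
definable transduction have bounded tree-width.
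\end{lem}
\begin{proof}
Let the transduction use $d$ copies, and let $\ell$ be the largest arity of an
edge label. Fix a tree $T$ and parameter values that produce a graph $G$.

A \emph{branch} at a node $n$ of $T$ consists of an edge leaving $n$ and
everything below that edge. We split the universe of $\str T$ recursively into
two parts, until only singletons remain. The subtree at $n$ is split into $\{n\}$
and the union of the branches at $n$. A union of several branches is split into
one branch and the rest. A branch that starts with a binary edge is split into
that edge and the subtree below it. The result is a binary tree $\Delta$ whose
leaves are the elements of $\str T$. Place each vertex and edge of $G$ at the
leaf of which it is a copy.

An edge of $\Delta$ partitions its leaves into two sides $A$ and $B$. By
construction, there is an element $u$ such that every tuple of $\str T$ lies in
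$A\cup\{u\}$ or in $B\cup\{u\}$. Incidence in $G$ is defined by finitely many
formulas on $\str T$; let $q$ bound their depths and moduli. Classify the
vertices of $G$ placed in $A$ by their copy number and by the $q$-type of the
substructure on $A\cup\{u\}$, with the parameters, $u$ and the underlying element
distinguished. By \ref{L:types}, the number of classes is at most a constant $t$,
and vertices of one class are attached to the same edges placed in $B$. A class
attached to such an edge has at most $\ell$ members. Hence at most $t\ell$
vertices placed in $A$ are attached to edges placed in $B$, and symmetrically.

Put each vertex $v$ of $G$ into the bags of the smallest subtree of $\Delta$ that
contains the leaves of $v$ and of all edges attached to $v$. This is a tree
decomposition of $\widehat G$. Each edge of $\Delta$ lies in at most $2t\ell$ of
these subtrees, so each bag has at most $d+6t\ell$ vertices.
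\end{proof}

\subsection{The Two Characterizations}\label{sec:main}

We can now prove the two theorems of \cite[Section 6.2]{IZ26}. The first one
fixes the source labels.

\begin{thm}\label{thm:fine}
Let $\lang$ be a set of graphs and let $\tau$ be a sort. The following conditions
are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\lang$ is definable and is generated by a grammar over $\sig^\tau$;
\item $\lang\subseteq\gen\tau$ and $\lang$ is recognizable in $\alg$;
\item $\lang\subseteq\gen\tau$ and $\lang$ is recognizable in $\alg^\tau$;
\item $\lang$ is $\tau$-parsable.
\end{enumerate}
\end{thm}
\begin{proof}
(1) $\Rightarrow$ (2) A grammar over $\sig^\tau$ generates only values of ground
$\sig^\tau$-terms. Recognizability is \ref{L:rec}.

\smallskip\noindent
(2) $\Rightarrow$ (3) Restrict the congruence to $\alg^\tau$.

\smallskip\noindent
(3) $\Rightarrow$ (4) Restrict the outputs of $\pi_\tau$ to the parse trees with
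value in $\lang$. By Lemma~\ref{lem:filter} and \ref{L:back}, the resulting
transduction is definable. By Proposition~\ref{prop:parser}, its domain is the
set of encodings of $\lang\cap\gen\tau=\lang$.

\smallskip\noindent
(4) $\Rightarrow$ (1) By \ref{L:back}, $\lang$ is definable. By \ref{L:rec}, it
is recognizable in $\alg$, and hence by a finite congruence of $\alg^\tau$. Take
a nonterminal $U_q$ for each class $q$, with the rules
\[
U_{f(q_1,\dots,q_n)}\to f(U_{q_1},\dots,U_{q_n})
\]
for all $f\in\sig^\tau$ and all classes $q_1,\dots,q_n$. By induction on terms,
$U_q$ generates $q\cap\gen\tau$. Add a nonterminal $U$, with a rule $U\to U_q$
for each class $q\subseteq\lang$. It generates $\lang\cap\gen\tau$, which equals
$\lang$ because every member of $\lang$ has a parse tree over $\tau$.
\end{proof}

The second theorem leaves the source labels free.

\begin{thm}\label{thm:coarse}
Let $\lang$ be a set of graphs without sources. The following conditions are
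equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\lang$ is definable and context-free;
\item $\lang$ is recognizable in $\alg$ and has bounded tree-width;
\item $\lang$ is parsable;
\item there are definable transductions $\enc$, from graphs to trees over some
finite alphabet, and $\dec$, from these trees to graphs, such that
$\dec\circ\enc$ has domain $\str\lang$ and is the identity on it.
\end{enumerate}
\end{thm}
\begin{proof}
(1) $\Leftrightarrow$ (2) $\Leftrightarrow$ (3) A grammar uses finitely many
source labels. By Proposition~\ref{prop:parser}, $\lang$ has bounded tree-width
iff $\lang\subseteq\gen\tau$ for some $\tau$. So these are conditions (1), (2)
and (4) of Theorem~\ref{thm:fine}, with $\tau$ quantified existentially.

\smallskip\noindent
(1) $\Rightarrow$ (4) Choose $\tau$ with $\lang\subseteq\gen\tau$. Let $\enc$ be
$\pi_\tau$, with the source relations taken to be empty and the inputs restricted
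to the definable set $\str\lang$. Let $\dec$ be the decoding transduction of
Proposition~\ref{prop:parser}.

\smallskip\noindent
(4) $\Rightarrow$ (2) By \ref{L:back}, the domain of $\dec\circ\enc$ is
definable, so $\lang$ is recognizable by \ref{L:rec}. Every member of $\lang$ is
produced from a tree by $\dec$, so Lemma~\ref{lem:image} bounds its tree-width.
\end{proof}

In particular, both parts of Conjecture~\ref{conj} hold.

\section{Conclusions}

We have proved both characterizations of the definable context-free sets of
graphs from textbook facts about tree-width and \cmso. The bags constructed in
Proposition~\ref{prop:parser} form a tree decomposition of width at most $k$, and
the construction uses no counting. So the argument also gives a new proof of the
theorem of Boja\'nczyk and Pilipczuk that such a decomposition can be produced by
an \mso\ transduction. The transduction is explicit: it has $k+1$ rounds, each of
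which guesses $O(k^2)$ sets.

\end{document}
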